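\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\na}{\nabla}
\newcommand{\step}[1]{\par\medskip\noindent\emph{#1.}\ }
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Log-Sobolev inequalities for non-equilibrium steady states\\
by a randomly delayed coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the perturbation theorem of Monmarché and Wang
[\textit{Potential Anal.}, 63, 2025], which provides a log-Sobolev inequality for
the invariant measure of a non-reversible diffusion. Its core is a time-uniform
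oscillation bound for the value function of a control problem. To obtain this
bound, we compare a controlled trajectory with one that stays idle for an
exponential time and then catches up. Given the Boué--Dupuis formula
[\textit{Ann.\ Probab.}, 26(4):1641--1659, 1998], the comparison needs two ordinary
differential inequalities and Fubini's theorem. It uses neither viscosity
solutions nor reflection couplings, and it also applies to kinetic Langevin
processes.
\end{abstract}

\section{Introduction}

\subsection{Overview}

By a logarithmic Sobolev inequality (LSI) with constant $C_{\mathrm{LS}}$ for a
probability measure $\mu$, we mean the bound
\begin{equation}\label{eq:LSI}
\int f^2\ln f^2\dd\mu-\int f^2\dd\mu\,\ln\int f^2\dd\mu
\le 2C_{\mathrm{LS}}\int|\na f|^2\dd\mu\,,\qquad f\in\mathcal C_c^\infty\,.
\end{equation}
The measures of interest here are the steady states of
\begin{equation}\label{eq:SDE}
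\dd Z_t=b(Z_t)\dd t+\sigma\dd B_t\,,
\end{equation}
with $\sigma$ a constant matrix and $B$ a Brownian motion in $\R^d$. We write
$\Sigma=\sigma\sigma^T\!/2$. Out of equilibrium there is usually no formula for
$\mu$, which puts most of the criteria of \cite{BGL} out of reach.

Monmarché and Wang \cite{MW} treat the case where $b$ perturbs a drift whose
steady state $\mu_0$ satisfies an LSI. They start \eqref{eq:SDE} from $\mu_0$,
write the law of $Z_T$ as $e^{u_T}\mu_0$, and prove that
\begin{equation}\label{eq:goal}
|u_T(x)-u_T(y)|\le A\,(1+|x-y|)
\end{equation}
with $A$ independent of $T$. The lemmas of Holley--Stroock \cite{HS} and
Aida--Shigekawa \cite{AS} then give the LSI. The work lies in \eqref{eq:goal}. In
\cite{MW}, the function $u_T$ is identified with a value function by means of
truncated Hamilton--Jacobi--Bellman equations and a comparison principle for
viscosity solutions. The value function is then estimated with Conforti's
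controlled reflection coupling \cite{Conforti}, using Eberle's contraction theorem
\cite{Eberle} and the sticky coupling bound of \cite{EZ}. Kinetic processes
require a further, much longer, coupling construction. The time-inhomogeneous
extension \cite{MRW} takes the same route, and related gradient bounds are proved
by doubling of variables in \cite{PP,CLN}. Other LSIs for diffusions are found in
\cite{Wang20,JLu,YLu}, but their hypotheses bear on $b$ itself, rather than on the
reversed drift $\tilde b$ below.

We keep the scheme of \cite{MW} and give a different proof of \eqref{eq:goal}.
\begin{itemize}
\item Reversing the flow of \eqref{eq:SDE} yields a Feynman--Kac expression for
$u_T$. By the Boué--Dupuis formula \cite{BD}, this is a value function.
\item Take a controlled trajectory issued from $x$. A competitor issued from $y$,
driven by the same noise, uses no control up to a time $\tau$, catches up during
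$[\tau,\tau+1]$, and then follows. It saves the cost of the control on $[0,\tau]$.
If $\tau$ is exponential with a large mean, this saving absorbs every error term
that depends on the control.
\end{itemize}
In the second point the noise cancels, so no mixing estimate is needed and
ellipticity matters only through controllability.

The drifts used to catch up come from the couplings by change of measure of
\cite{ATW,Wang11,GW}. Competitors built from controllability are a familiar tool
in deterministic turnpike theory, see for instance \cite{EGPZ}. What we add is the
idle period and the average over its length, which we have not seen used for this
purpose.

The two theorems are stated next and proved in Section~\ref{sec:proofs}.
Appendix~\ref{sec:AS} supplies an explicit constant for the Aida--Shigekawa lemma.
A reader who takes that lemma as known, as \cite{MW} does, can skip it.

\subsection{The elliptic case}

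The following is \cite[Theorem 1]{MW}.

\begin{thm}\label{thm:elliptic}
Let $\Sigma=\mathrm{Id}$ and $b=b_0+b_1$, where $b_0,b_1\in\mathcal C^1(\R^d,\R^d)$
have bounded derivatives. Let $\mu_0$ be a positive $\mathcal C^2$ probability
density, invariant for $b_0\cdot\na+\Delta$, that satisfies an LSI with constant
$C_0$. Set
\[
\tilde b=2\na\ln\mu_0-b\,,\qquad \varphi=-\na\cdot b_1-b_1\cdot\na\ln\mu_0\,.
\]
Suppose that $\varphi$ is the sum of a function bounded by $M^\varphi$ and an
$L^\varphi$-Lipschitz function, and that for some $L,R\ge0$ and $\rho>0$,
\begin{equation}\label{eq:dissipative}
\bigl(\tilde b(x)-\tilde b(y)\bigr)\cdot(x-y)\le
\begin{cases}
-\rho|x-y|^2&\text{if }|x-y|\ge R,\\
L|x-y|^2&\text{if }|x-y|<R.
\end{cases}
\end{equation}
If the law of $Z_t$ tends weakly to $\mu$ from every initial condition, then $\mu$
satisfies an LSI whose constant depends only on $C_0,\rho,L,R,M^\varphi,L^\varphi$.
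\end{thm}

The proof gives $C_{\mathrm{LS}}=C_0\exp(33+A+14C_0A^2)$, with $A$ defined in
\eqref{eq:A}.

\begin{rem}
In \cite{MW} the term $b_1\cdot\na\ln\mu_0$ is printed with a plus sign. This is a
misprint, since the potential in the equation for the relative density, there as
here, is $-\na\cdot(b_1\mu_0)/\mu_0$. The two expressions add up to the bounded
function $-2\na\cdot b_1$, so both versions of the hypothesis describe the same
drifts. To pass from one to the other, add $2\|\na\cdot b_1\|_\infty$ to
$M^\varphi$.
\end{rem}

\subsection{The kinetic case}

Now let the state space be $\R^d\times\R^d$. Given $\gamma>0$,
$U\in\mathcal C^2(\R^d)$ and $G\in\mathcal C^1(\R^{2d},\R^d)$, take in
\eqref{eq:SDE}
\begin{equation}\label{eq:kinetic}
b(x,v)=\begin{pmatrix}v\\-\na U(x)+G(x,v)-\gamma v\end{pmatrix},\qquad
\sigma=\begin{pmatrix}0\\\sqrt{2\gamma}\,\mathrm{Id}\end{pmatrix}.
\end{equation}

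\begin{thm}\label{thm:kinetic}
Let $e^{-U}$ be proportional to a probability density that satisfies an LSI with
constant $C_0$. Suppose that $\varphi=-\na_v\cdot G+G\cdot v$ is the sum of a
function bounded by $M^\varphi$ and an $L^\varphi$-Lipschitz function. Suppose also
that
\[-\na U(x)+G(x,-v)=-Kx+g(x,v)\,,\]
where $K$ is symmetric with smallest eigenvalue $k>0$ and, for $z=(x,v)$ and
$z'=(x',v')$,
\[
|g(z)-g(z')|\le\begin{cases}
L_1|z-z'|&\text{if }|x-x'|+|v-v'|\le R,\\
L_2|z-z'|&\text{otherwise},
\end{cases}
\]
with
\begin{equation}\label{eq:small}
L_2^2\,\bigl(4\gamma^{-2}+k^{-1}\bigr)<\min(1,k)\,.
\end{equation}
If the law of $Z_t$ tends weakly to $\mu$ from every initial condition, then $\mu$
satisfies an LSI whose constant depends only on
$C_0,k,|K|,\gamma,L_1,L_2,R,M^\varphi,L^\varphi$.
\end{thm}

\begin{rem}
The kinetic result \cite[Theorem 2]{MW} requires $M^\varphi=0$, a limitation of the
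coupling that is discussed in \cite[Remark 1]{MW}. Its smallness condition is
printed as $19\max(1,\gamma)L_2\le\min(1,k)$, which implies \eqref{eq:small} when
$\gamma\ge1/9$. Its proof reduces to $\gamma=1$ by rescaling. Carrying this out
(time $\gamma t$, position $\gamma x$) leads to the condition
$19\max(1,\gamma)L_2\le\min(\gamma^2,k)$, which implies \eqref{eq:small} for every
$\gamma$. We make no claim about the rest of the printed range when $\gamma<1/9$.
\end{rem}

\section{Proofs}\label{sec:proofs}

\subsection{Preliminaries}\label{sec:prelim}

Besides the theorems of It\^o and Girsanov, we use three classical facts.
\begin{itemize}
\item \emph{Holley--Stroock} \cite{HS}, \cite[Proposition 5.1.6]{BGL}. If $\nu$
satisfies an LSI with constant $C$ and $0\le\psi\le A$, then the probability
measure proportional to $e^\psi\nu$ satisfies one with constant $e^AC$.
\item \emph{Aida--Shigekawa} \cite{AS}. If a positive continuous probability
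density $\mu_0$ satisfies an LSI with constant $C_0$ and $\psi$ is $A$-Lipschitz,
then the probability measure proportional to $e^\psi\mu_0$ satisfies one with a
constant depending only on $C_0$ and $A$ (see Proposition~\ref{prop:AS}).
\item \emph{Boué--Dupuis} \cite{BD}. Call \emph{control} an $\R^d$-valued process
$\alpha$, progressively measurable for the augmented filtration of $B$, with
$\E\int_0^\infty|\alpha_t|^2\dd t<\infty$. For every bounded Borel function $\Phi$
on $\mathcal C([0,T],\R^d)$,
\begin{equation}\label{eq:BD}
\ln\E\,e^{\Phi(B)}=\sup_\alpha\E\biggl[\Phi\Bigl(B+\int_0^\cdot\alpha_t\dd t\Bigr)
-\frac12\int_0^T|\alpha_t|^2\dd t\biggr]\,.
\end{equation}
\end{itemize}

The following setting covers both theorems. Let $b$ be $\mathcal C^1$ with bounded
derivative, let $\mu_0$ be a positive $\mathcal C^2$ probability density, and put
\begin{equation}\label{eq:general}
\theta=\sigma^T\na\ln\mu_0\,,\qquad \tilde b=\sigma\theta-b\,,\qquad
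\varphi=\frac{\Sigma:\na^2\mu_0-\na\cdot(b\mu_0)}{\mu_0}\,.
\end{equation}
Assume that the $\mathcal C^1$ field $\tilde b$ is one-sided Lipschitz. Then
\[
X^{\alpha,x}_0=x\,,\qquad
\dd X^{\alpha,x}_t=\tilde b(X^{\alpha,x}_t)\dd t+\sigma(\alpha_t\dd t+\dd B_t)
\]
has, path by path, a unique global solution, which is a continuous function of $x$
and of $B+\int_0^\cdot\alpha_t\dd t$. Define
\[
u_T(x)=\ln\E\exp\int_0^T\varphi(X^{0,x}_t)\dd t\ \in(-\infty,+\infty]\,.
\]
The next lemma is the usual Feynman--Kac formula. The classical derivation from
the inverse flow requires no regularity theory.

\begin{lem}\label{lem:FK}
If $Z_0$ has density $\mu_0$, then $Z_T$ has density $e^{u_T}\mu_0$.
\end{lem}

\begin{proof}
Fix the path $B$. Since $Z-\sigma B$ solves an ordinary differential equation, the
map $Z_0\mapsto Z_T$ is a $\mathcal C^1$ diffeomorphism with Jacobian
$\exp\int_0^T\na\cdot b(Z_t)\dd t$. Its inverse is $x\mapsto\hat X_T$, where
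\[
\hat X_0=x\,,\qquad\dd\hat X_t=-b(\hat X_t)\dd t+\sigma\dd\hat B_t\,,
\]
and $\hat B_t=B_{T-t}-B_T$ is a Brownian motion. Changing variables and averaging
over $B$, we find that the density of $Z_T$ at $x$ is
\begin{multline*}
\E\Bigl[\mu_0(\hat X_T)\,e^{-\int_0^T\na\cdot b(\hat X_t)\dd t}\Bigr]\\
=\mu_0(x)\,\E\Bigl[e^{\int_0^T\varphi(\hat X_t)\dd t}\,
e^{\int_0^T\theta(\hat X_t)\cdot\dd\hat B_t-\frac12\int_0^T|\theta(\hat X_t)|^2\dd t}\Bigr]\,,
\end{multline*}
where the equality is It\^o's formula for $\ln\mu_0(\hat X_t)$. By Girsanov's
theorem, the last factor changes the drift $-b$ into $\tilde b$, so the last
expectation equals $e^{u_T(x)}$. To justify this step, restrict both expectations
to the paths that stay in a given ball, where $\theta$ is bounded. As neither
process explodes, monotone convergence applies when the ball grows.
\end{proof}

\subsection{The elliptic case}

Under the conditions of Theorem~\ref{thm:elliptic} we may take
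$\sigma=\sqrt2\,\mathrm{Id}$. Since $\Delta\mu_0=\na\cdot(b_0\mu_0)$, the functions
$\tilde b$ and $\varphi$ of the theorem are those of \eqref{eq:general}. Set
\begin{equation}\label{eq:A}
\begin{aligned}
c&=2\max\bigl\{\rho^{-2},\ (1+L/\rho)R^2,\ (1+L)^2\bigr\}\,,\\
A&=(1+8c^2)\bigl(\tfrac14+2M^\varphi+2(cL^\varphi)^2\bigr)\,.
\end{aligned}
\end{equation}

\begin{lem}\label{lem:key}
For all $T>0$ and $|x-y|\le1$, we have $u_T(x)\le u_T(y)+A$.
\end{lem}

\begin{proof}
Let $\lambda=1/(8c^2)$ and $m=2M^\varphi+(L^\varphi)^2/(4\lambda)$. All we use
about the continuous function $\varphi$ is that
\begin{equation}\label{eq:phi}
|\varphi(z)-\varphi(z')|\le 2M^\varphi+L^\varphi|z-z'|\le m+\lambda|z-z'|^2\,.
\end{equation}
The truncations $\max(-j,\min(\varphi,i))$ satisfy \eqref{eq:phi} too, and the
conclusion passes to the limit as $j\to\infty$ and then $i\to\infty$. We may thus
assume that $\varphi$ is bounded, so that \eqref{eq:BD} gives
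\[
u_T(x)=\sup_\alpha J(x,\alpha)\,,\qquad
J(x,\alpha)=\E\int_0^T\Bigl(\varphi(X^{\alpha,x}_t)-\tfrac12|\alpha_t|^2\Bigr)\dd t\,.
\]
Fix a control $\alpha$, which we may take to vanish after time $T$. We must show
that $J(x,\alpha)-u_T(y)\le A$. Write $X=X^{\alpha,x}$, $Y=X^{0,y}$ and
$r_t=|X_t-Y_t|$.

\step{Step 1: Waiting}
The noise cancels in $X-Y$. By \eqref{eq:dissipative}, for almost every $t$,
\[
\frac{\dd}{\dd t}r_t^2\le2(L+\rho)R^2-2\rho r_t^2+2\sqrt2\,r_t|\alpha_t|
\le2(L+\rho)R^2-\rho r_t^2+\frac2\rho|\alpha_t|^2\,.
\]
Hence $Q_t=r_t^2/\rho\ge0$ satisfies
\begin{equation}\label{eq:wait}
Q_0\le c\,,\qquad \frac{\dd}{\dd t}Q_t\le c-r_t^2+c|\alpha_t|^2\,.
\end{equation}
In particular, $\E r_t^2$ is finite for every $t$.

\step{Step 2: Catching up}
Fix a deterministic time $\tau\ge0$. Let $Y^\tau=X^{\alpha^\tau,y}$ be driven by the
feedback
\begin{equation}\label{eq:competitor}
\alpha^\tau_t=\begin{cases}
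0&\text{if }t<\tau,\\
\alpha_t+\beta_t&\text{if }\tau\le t<\tau+1,\\
\alpha_t&\text{if }t\ge\tau+1,
\end{cases}
\end{equation}
where
\[
\sqrt2\,\beta_t=\Bigl(L+\frac1{\tau+1-t}\Bigr)\delta_t\,,\qquad
\delta_t=X_t-Y^\tau_t\,.
\]
Then $Y^\tau=Y$ on $[0,\tau]$. On $[\tau,\tau+1)$, the difference solves the locally
Lipschitz equation $\dot\delta_t=\tilde b(X_t)-\tilde b(X_t-\delta_t)-\sqrt2\,\beta_t$,
and \eqref{eq:dissipative} gives
\[
\frac{\dd}{\dd t}|\delta_t|^2\le-\frac{2|\delta_t|^2}{\tau+1-t}\,,
\qquad\text{hence}\qquad|\delta_t|\le(\tau+1-t)\,r_\tau\,.
\]
The solution therefore exists on the whole interval and tends to $0$ at its end,
and $\sqrt2\,|\beta_t|\le(1+L)r_\tau$. So $\alpha^\tau$ is a control, and
\begin{equation}\label{eq:catch}
|X_t-Y_t^\tau|^2+|\beta_t|^2\le c\,r_\tau^2\ \text{ on }[\tau,\tau+1)\,,\qquad
Y^\tau=X\ \text{ on }[\tau+1,\infty)\,.
\end{equation}

\step{Step 3: Averaging over the delay}
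We have $J(x,\alpha)-u_T(y)\le J(x,\alpha)-J(y,\alpha^\tau)$. By \eqref{eq:phi},
\eqref{eq:catch}, $\lambda\le1$ and $\frac12|\alpha+\beta|^2\le|\alpha|^2+|\beta|^2$,
the integrand of the last difference is at most
\[
m+\lambda r_t^2-\tfrac12|\alpha_t|^2\ \text{ on }[0,\tau)\,,\qquad
m+c\,r_\tau^2+\tfrac12|\alpha_t|^2\ \text{ on }[\tau,\tau+1)\,,
\]
and it vanishes afterwards. These bounds are non-negative for $t>T$, where
$\alpha_t=0$. Thus, for every $\tau\ge0$,
\begin{multline*}
J(x,\alpha)-u_T(y)\le m(\tau+1)\\
+\E\biggl[\int_0^\tau\Bigl(\lambda r_t^2-\tfrac12|\alpha_t|^2\Bigr)\dd t
+c\,r_\tau^2+\frac12\int_\tau^{\tau+1}|\alpha_t|^2\dd t\biggr]\,.
\end{multline*}
Introduce
\[
\mathcal D=\E\int_0^\infty e^{-\lambda t}r_t^2\dd t\,,\qquad
\mathcal E=\E\int_0^\infty e^{-\lambda t}|\alpha_t|^2\dd t<\infty\,.
\]
Multiplying \eqref{eq:wait} by $e^{-\lambda t}$, integrating and using $Q\ge0$, we get
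\[\mathcal D\le c\,(1+\lambda^{-1}+\mathcal E)\,.\]
Now average over $\tau$ with the law $\lambda e^{-\lambda\tau}\dd\tau$. This law gives
mass $e^{-\lambda t}$ to $\{\tau>t\}$, but mass at most $(e^\lambda-1)e^{-\lambda t}$ to
$\{t-1<\tau\le t\}$. Therefore
\[
J(x,\alpha)-u_T(y)\le m(1+\lambda^{-1})+\lambda(1+c)\,\mathcal D
-\frac{2-e^\lambda}2\,\mathcal E\,.
\]
Since $c\ge1$, we have $\lambda(1+c)c\le1/4$ and $e^\lambda\le3/2$. After inserting the
bound on $\mathcal D$, the coefficient of $\mathcal E$ is non-positive, and what
remains is at most $(m+\frac14)(1+\lambda^{-1})=A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:elliptic}]
Start $Z$ from $\mu_0$. By Lemma~\ref{lem:FK}, $u_T$ is finite almost everywhere.
Applying Lemma~\ref{lem:key} along a segment, in steps of length at most one, shows
that $u_T$ is finite everywhere and satisfies \eqref{eq:goal}. The function
\[\psi(x)=\inf_y\bigl\{u_T(y)+A|x-y|\bigr\}\]
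is then $A$-Lipschitz, and $0\le u_T-\psi\le A$. By the Aida--Shigekawa and
Holley--Stroock lemmas, the law $e^{u_T-\psi}e^\psi\mu_0$ of $Z_T$ satisfies an LSI
with a constant depending only on $C_0$ and $A$. All integrands in \eqref{eq:LSI}
are bounded and continuous, so the inequality passes to the weak limit $\mu$.
\end{proof}

\begin{rem}
The constant $A$ grows polynomially in $\rho^{-1},L,R,M^\varphi,L^\varphi$, whereas
the constants of reflection coupling are exponential in $LR^2$. On the other hand,
$A$ does not tend to $0$ with $M^\varphi+L^\varphi$. We therefore do not recover the
refinement $C_{\mathrm{LS}}\to C_0$ for small perturbations, which is not part of
\cite[Theorem 1]{MW} but appears in \cite{MRW}.
\end{rem}

\subsection{The kinetic case}

Step 3 above uses the dynamics only through \eqref{eq:wait}, \eqref{eq:competitor}
and \eqref{eq:catch}, for some $Q\ge0$ and $c\ge1$. It is enough to redo the first
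two steps.

\begin{proof}[Proof of Theorem~\ref{thm:kinetic}]
By tensorization, $\mu_0\propto\exp(-U(x)-|v|^2/2)$ satisfies an LSI with constant
$\max(1,C_0)$. It solves the stationary Fokker--Planck equation when $G=0$. Hence
\eqref{eq:general} gives the function $\varphi$ of the statement and
$\tilde b(x,v)=(-v,\na U(x)-G(x,v)-\gamma v)$. Both $b$ and $\tilde b$ are
Lipschitz, because $g$ is, so Section~\ref{sec:prelim} applies. We change the signs
of $v$, $B$ and $\alpha$. This preserves distances, costs and \eqref{eq:phi}, and
turns $\tilde b$ into
\[\bigl(v,F(x,v)\bigr)\,,\qquad F(x,v)=-Kx-\gamma v+g(x,v)\,.\]
Define $X$, $Y$ and $r$ as in Lemma~\ref{lem:key}, now in $\R^{2d}$, and write
$X-Y=(\xi,\eta)$.

\step{Waiting}
We have $\dot\xi=\eta$ and $\dot\eta=-K\xi-\gamma\eta+w$, where
$|w|\le L_2r+L_1R+\sqrt{2\gamma}\,|\alpha|$. Consider the usual modified energy of
the damped oscillator,
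\[Q=\xi\cdot K\xi+\tfrac12|\eta|^2+\tfrac12|\eta+\gamma\xi|^2\,,\]
which is comparable to $r^2$. With $q^2=|\eta|^2+k|\xi|^2\ge\min(1,k)\,r^2$,
\[
\dot Q=-\gamma|\eta|^2-\gamma\,\xi\cdot K\xi+(2\eta+\gamma\xi)\cdot w
\le-\gamma q^2+\sqrt{4+\gamma^2/k}\;q\,|w|\,.
\]
By \eqref{eq:small}, the number
$\kappa=\gamma-L_2\sqrt{(4+\gamma^2/k)/\min(1,k)}$ is positive, and
\[
\dot Q\le-\kappa q^2+\sqrt{4+\gamma^2/k}\;q\,\bigl(L_1R+\sqrt{2\gamma}\,|\alpha|\bigr)\,.
\]
By Young's inequality, a constant multiple of $Q$ satisfies \eqref{eq:wait} for $c$
large enough.

\step{Catching up}
For the cubic $p(s)=(1-s)^2\bigl((1+2s)\xi_\tau+s\eta_\tau\bigr)$, the pair $(p,p')$
equals $(\xi_\tau,\eta_\tau)$ at $s=0$ and vanishes at $s=1$. For $t=\tau+s$ with
$0\le s<1$, set
\[
Y^\tau_t=X_t-\bigl(p(s),p'(s)\bigr)\,,\qquad
\sqrt{2\gamma}\,\beta_t=F(X_t)-F(Y^\tau_t)-p''(s)\,.
\]
Extended by $Y$ before $\tau$ and by $X$ from $\tau+1$ on, this is the trajectory
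driven by \eqref{eq:competitor}. Since $F$ is Lipschitz and $p$, $p'$, $p''$ are
bounded on $[0,1]$ by a universal multiple of $r_\tau$, \eqref{eq:catch} holds for
$c$ large enough.

\medskip
In both steps $c$ depends only on $k,|K|,\gamma,L_1,L_2,R$. Step 3 and the proof of
Theorem~\ref{thm:elliptic} now apply unchanged.
\end{proof}

\appendix

\section{A constant for Lipschitz perturbations}\label{sec:AS}

Like \cite{MW}, we need the constant in the Aida--Shigekawa lemma to depend on the
perturbation only through its Lipschitz norm. For completeness we prove this form.
The argument follows known lines: a defective LSI as in \cite{AS}, then a
truncation in the spirit of \cite{Aida,RW}.

\begin{prop}\label{prop:AS}
Let $\mu_0$ be a positive continuous probability density satisfying an LSI with
constant $C_0$. If $\psi$ is $A$-Lipschitz and $\nu=e^\psi\mu_0$ is a probability
measure, then $\nu$ satisfies an LSI with constant $C_0\exp(33+14C_0A^2)$.
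\end{prop}

\begin{proof}
Rescale space so that $C_0=1$. By cutoff and mollification, the LSI for $\mu_0$,
and the Poincaré inequality with constant $1$ that it implies, extend to locally
Lipschitz functions in $L^2(\mu_0)$. Herbst's bound
$\ln\mu_0(e^{\pm\psi})\le\pm\mu_0(\psi)+A^2/2$ \cite[Proposition 5.4.1]{BGL} gives
$\mu_0(e^{-\psi})\le e^{A^2}$.

\step{Defective LSI}
Let $f$ be bounded and Lipschitz with $\nu(f^2)=1$. Put $I=\nu(|\na f|^2)$ and
$h=fe^{\psi/2}$. Then $\mu_0(h^2)=1$ and $H:=\mu_0(h^2\ln h^2)\le4I+A^2$. The entropy
inequality
\begin{equation}\label{eq:entropy}
\mu_0(h^2\chi)\le H+\ln\mu_0(e^\chi)\,,
\end{equation}
applied with $\chi=-\psi$, yields
\begin{equation}\label{eq:defective}
\nu(f^2\ln f^2)=H-\mu_0(h^2\psi)\le2H+A^2\le8I+3A^2\,.
\end{equation}

\step{Poincaré inequality}
Suppose in addition that $f\ge0$ and $\mu_0(f=0)\ge1/2$. We claim that
$I\ge e^{-32-12A^2}$, and may assume $I\le1$. The set $S=\{h>1/2\}$ satisfies
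$\mu_0(h^2\mathbf 1_S)\ge3/4$. So \eqref{eq:entropy} with $\chi=(8+2A^2)\mathbf 1_S$
gives $\mu_0(S)\ge a:=e^{-8-2A^2}$. Take $N=10+5A^2$. By Markov's inequality,
\[
\varepsilon:=\mu_0(|\psi|>N)\le2e^{A^2-N}\le\frac{a}{2(1+2A^2)}\,.
\]
The function $w=\min\{1,\,2e^{N/2}f,\,(\psi+N+1)_+\}$ vanishes on $\{f=0\}$ and equals
$1$ on $S\cap\{|\psi|\le N\}$. Almost everywhere,
\[|\na w|^2\le4e^N|\na f|^2\mathbf 1_{\psi>-N-1}+A^2\mathbf 1_{\psi<-N}\,.\]
The Poincaré inequality for $\mu_0$ then gives
\[
\frac{a-\varepsilon}2\le\mu_0(w=0)\,\mu_0(w=1)\le\operatorname{Var}_{\mu_0}(w)
\le4e^{2N+1}I+A^2\varepsilon\,.
\]
Hence $I\ge ae^{-2N-1}/16\ge e^{-32-12A^2}$, as claimed. For an arbitrary bounded
Lipschitz $f$ with $\mu_0$-median $\ell$, apply the claim by homogeneity to
$(f-\ell)_+$ and $(f-\ell)_-$ and add the results:
\[
\operatorname{Var}_\nu(f)\le\nu\bigl((f-\ell)^2\bigr)\le e^{32+12A^2}\nu(|\na f|^2)\,.
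\]

Finally, by \cite[Proposition 5.1.3]{BGL}, a defective inequality
$\nu(f^2\ln f^2)\le2CI+D$ and a Poincaré inequality with constant $C'$ imply an LSI
with constant $C+C'(1+D/2)$. With \eqref{eq:defective}, this constant is
$4+(1+\frac32A^2)e^{32+12A^2}\le e^{33+14A^2}$.
\end{proof}

\end{document}
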